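\documentclass[12pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\n}{\nabla}
\newcommand{\Sol}{\mathcal{M}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{\Large\bf A short proof of compactness for prescribed\\
boundary mean curvature in dimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
A theorem of Felli and Ould Ahmedou concerns compact three-manifolds of
positive type with umbilic boundary, other than the conformal ball. It says
that the scalar flat conformal metrics with a given positive boundary mean
curvature form a compact set of total degree $-1$. We give a short proof
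which examines only the highest peak of a solution and does not use isolated
or isolated simple blow-up points. It rests on one application of a Pohozaev
inequality on the boundary, in which the interaction between a disc and its
complement has a sign.

\medskip\noindent{\bf MSC classification:}\quad 35J60, 35B45, 53C21.
\end{abstract}

\section{Introduction}

Escobar \cite{E1} asked which compact manifolds with boundary carry a scalar
flat conformal metric of constant boundary mean curvature, and in \cite{E2}
he replaced the constant by a given function. We consider dimension three.
Throughout, $(M,g)$ is a smooth compact connected Riemannian three-manifold
with nonempty boundary $\Sigma$, scalar curvature $R_g$, mean curvature $h_g$
and outer normal $\nu$. We put
\[
L_g=\Delta_g-\tfrac18R_g,\qquad B_g=\partial_\nu+\tfrac12h_g,\qquad
E(u)=\int_M\big(|\n u|^2+\tfrac18R_gu^2\big)+\tfrac12\int_\Sigma h_gu^2 .
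\]
The manifold is of \emph{positive type} if $E$ is positive definite, in which
case $E^{1/2}$ is an equivalent norm on $H^1(M)$. For a positive function
$H\in C^2(\Sigma)$ and $1<q\le3$, let $\Sol_{H,q}\subset C^2(M)$ be the
solution set of
\begin{equation}\tag{$P_{H,q}$}
\begin{cases}
L_gu=0,\quad u>0,&\text{in }M,\\
B_gu=Hu^q,&\text{on }\Sigma.
\end{cases}
\end{equation}
For $q=3$ this says that $u^4g$ is scalar flat with mean curvature $2H$.

Felli and Ould Ahmedou \cite{FA} proved the next two theorems. In both we fix
$\e_0>0$ and $\kappa\ge1$, and we assume
\begin{equation}\label{e:data}
1+\e_0\le q\le3,\qquad H\ge\kappa^{-1},\qquad \|H\|_{C^2(\Sigma)}\le\kappa .
\end{equation}
The first is an energy bound, valid also on the ball.

\begin{thm}\label{t:energy}
If $\Sigma$ is umbilic, there is $C=C(M,g,\e_0,\kappa)$ such that
$\|u\|_{H^1(M)}\le C$ whenever \eqref{e:data} holds and $u\in\Sol_{H,q}$.
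\end{thm}

The second is their main result. The definition of the degree is recalled in
Section~\ref{s:comp}.

\begin{thm}\label{t:main}
Suppose that $(M,g)$ is of positive type, that $\Sigma$ is umbilic, and that
$(M,g)$ is not conformally equivalent to the Euclidean ball. For $0<\alpha<1$
there is $C=C(M,g,\e_0,\kappa,\alpha)$ such that
\[
C^{-1}\le u\le C,\qquad \|u\|_{C^{2,\alpha}(M)}\le C
\]
whenever \eqref{e:data} holds and $u\in\Sol_{H,q}$. The total Leray--Schauder
degree of $\Sol_{H,q}$ equals $-1$. In particular $\Sol_{H,3}$ is not empty.
\end{thm}

For constant $H$, compactness had been obtained in \cite{FA0} on locally
conformally flat manifolds with umbilic boundary. Still for constant $H$,
Almaraz, de Queiroz and Wang \cite{AQW} later removed umbilicity in dimension
three, and higher dimensions were treated by Kim, Musso and Wei \cite{KMW}
and by Gong, Kim, Musso and Wei \cite{GKMW}, among others. These works, like
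\cite{FA}, follow the scheme of Schoen \cite{S}; see also \cite{LZ2}. One
selects all the peaks of a solution and proves sharp estimates at isolated
simple blow-up points. Successive Pohozaev arguments then show that isolated
blow-up points are simple, that peaks stay apart, and that blow-up contradicts
the Positive Mass Theorem.

Our purpose is to prove both theorems without that scheme. We write
$(P_{H,q})$ as an integral equation on $\Sigma$, with kernel $|x-y|^{-1}$ to
leading order, and make two observations. First, around the \emph{highest}
point of $u$, the sharp decay estimate follows by absorption, up to the radius
at which a weighted integral of $Hu^q$ exceeds that of one bubble by a small
fixed amount. Second,
\begin{equation}\label{e:key}
(1+2x\cdot\n_x)\frac1{|x-y|}=\frac{|y|^2-|x|^2}{|x-y|^3}.
\end{equation}
The right side is antisymmetric, and it is positive for $|x|<|y|$. So whatever
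lies outside a disc enters the Pohozaev identity of that disc with a
favourable sign, and other peaks never have to be located or estimated. The
degree is then found by deforming the kernel to a constant. Apart from linear
elliptic theory we quote only the Liouville theorem on the half-space and the
Positive Mass Theorem, both of which are also used in \cite{FA}.

Several ingredients have precedents. Playing a Pohozaev identity against the
mass is Schoen's idea \cite{S}. Blow-up analysis through integral equations
and their Pohozaev identities was developed by Jin, Li and Xiong \cite{JLX}
and by Li and Xiong \cite{LX}; these are the closest works in method, although
they keep the scheme described above. Symmetrizing the kernel is usual in
nonlocal Pohozaev identities, see \cite{DFW}, and the sign in \eqref{e:key} is
an infinitesimal form of the kernel comparison in the method of moving spheres
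\cite{Li}. Our stopping radius is a relative of the radius of influence of a
bubble used by Druet \cite{D}. The weighted maximum in Lemma~\ref{l:decay} is
the familiar device of $\e$-regularity proofs \cite{S0}. An analysis at the
highest peak alone, by barriers and under a condition on the Weyl tensor,
appears in the work of Li and Nguyen \cite{LN}.

Section~\ref{s:local} contains the decay estimate and the Pohozaev inequality.
In Section~\ref{s:one} we combine them and obtain Theorem~\ref{t:energy}.
Theorem~\ref{t:main} is proved in Section~\ref{s:comp}. The Appendix states
the two quoted theorems and derives what we need about the Green function.

\section{Local blow-up analysis}\label{s:local}

In this section $(M,g)$ is of positive type and $\Sigma$ is umbilic. Let
$T\phi$ denote the solution of $L_gu=0$, $B_gu=\phi$. In terms of the Green
function $G$ and the distance $d$ of $M$ (see the Appendix),
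\begin{equation}\label{e:green}
T\phi(z)=\frac1{2\pi}\int_\Sigma G(z,y)\phi(y)\,d\sigma(y),\qquad
\frac{c}{d(z,y)}\le G(z,y)\le\frac{C}{d(z,y)} .
\end{equation}
For $z\in M$, $S\subset\Sigma$ and $\phi\ge0$ it follows that
\begin{equation}\label{e:interp}
\int_SG(z,\cdot)\,\phi\le C_1\Big(\sup_S\phi\,\int_S\phi\Big)^{1/2}.
\end{equation}
Indeed, splitting the integral at $d(z,y)=s$ bounds it by
$C(s\sup_S\phi+s^{-1}\int_S\phi)$, and we minimize over $s>0$.

\begin{df}
A \emph{blow-up sequence} is a sequence $u_i\in\Sol_{H_i,q_i}$ such that
$q_i\to q_\infty\in(1,3]$, $H_i\to H_\infty>0$ in $C^1(\Sigma)$, and
$\max_\Sigma u_i\to\infty$.
\end{df}

Both a priori bounds will come from the following statement.

\begin{pro}\label{p:main}
If $\{u_i\}$ is a blow-up sequence, then $(M,g)$ is conformally equivalent to
the Euclidean ball, and $E(u_i)$ is bounded along a subsequence.
\end{pro}

Its proof, given in Section~\ref{s:one}, needs some notation and three lemmas.
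We pass to subsequences freely, $i$ is always large, and $c,C$ are positive
constants independent of $i$.

Let $x_i$ be a maximum point of $u_i|_\Sigma$, with $x_i\to p$. We replace $g$
by a metric $\varphi^4g$ \emph{adapted at $p$}, as constructed in the
Appendix: $\Sigma$ becomes totally geodesic, and flat in a disc of radius $4$
about $p$. Accordingly we replace $u_i$ by $u_i/\varphi$ and $H_i$ by
$\varphi^{q_i-3}H_i$. We obtain a blow-up sequence with the same energies, and
$x_i$ now maximizes $\varphi u_i$ on $\Sigma$. From here on $T$, $G$ and $C_1$
refer to the new metric. Put
\[
m_i=u_i(x_i)\to\infty,\qquad \e_i=\frac1{H_i(x_i)\,m_i^{q_i-1}}\to0 .
\]
The quotient of $u_i$ by the positive function $T1$ solves an elliptic
equation without zeroth order term, so its maximum lies on $\Sigma$. Hence
\begin{equation}\label{e:top}
u_i\le Cm_i\quad\text{on }M.
\end{equation}

We use Fermi coordinates $(x,t)$, translated in $x$ so that $x_i=0$. We write
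$D_r(x)$ for the flat disc of centre $x$ and radius $r$, and $D_r=D_r(0)$. It
is convenient to \emph{set $|y|=1$ for $y\in\Sigma\setminus D_1$}. By
Lemma~\ref{l:G},
\begin{equation}\label{e:exp}
G(x,y)=\frac1{|x-y|}+A(x,y),\qquad |\n_xA(x,y)|\le C|x-y|^{-1/2}
\qquad(x,y\in D_1),
\end{equation}
where $A$ is, up to the translation, a fixed uniformly continuous function.
Its value at $(p,p)$ is denoted by $A_p$. From \eqref{e:green}, \eqref{e:exp}
and the smoothness of $G$ off the diagonal we get, for all
$y\in\Sigma\setminus\{0\}$,
\begin{equation}\label{e:far}
\frac c{|y|}\le G(x,y)\le\frac C{|y|},\qquad
|\n_xG(x,y)|\le\frac C{|y|^2}\qquad\text{if }|x|\le\tfrac12|y| .
\end{equation}

\begin{lem}\label{l:bubble}
We have $q_\infty=3$, and $v_i(x,t)=m_i^{-1}u_i(\e_ix,\e_it)$ converges
locally uniformly on $\overline{\R^3_+}$ to
$U(x,t)=\big((1+t)^2+|x|^2\big)^{-1/2}$.
\end{lem}

\begin{proof}
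The functions $v_i$ are uniformly bounded by \eqref{e:top}. They solve
$L_{g_i}v_i=0$ for rescaled metrics $g_i$ which converge smoothly on compact
sets to the Euclidean metric, and
$-\partial_tv_i=H_i(\e_ix)H_i(0)^{-1}v_i^{q_i}$ on $\{t=0\}$. By elliptic
estimates a subsequence converges in $C^1_{\rm loc}(\overline{\R^3_+})$ to a
harmonic function $v\ge0$ with $v(0)=1$ and $-\partial_tv=v^{q_\infty}$ on
$\{t=0\}$. The strong maximum principle and Hopf's lemma give $v>0$, and then
$v$ is smooth. Since $v_i(x,0)\le\varphi(0)/\varphi(\e_ix)$, we have $v\le1$
on $\{t=0\}$. Theorem~\ref{t:liouville} now gives $q_\infty=3$ and $v=U$.
\end{proof}

From now on we work on $\Sigma$ only, and we assume $q_i\ge11/4$. We drop the
index $i$ from $u,v,H,q,m,\e$ and from the objects defined below; limits are
taken as $i\to\infty$. Set
\[
w=\frac{u}{m\e},\qquad f=\frac{Hu^q}{2\pi m\e},\qquad F(x)=\e^2f(\e x).
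\]
Then
\begin{equation}\label{e:int}
w(x)=\int_\Sigma G(x,\cdot)f,\qquad 0<f\le C_2w^2\quad\text{on }\Sigma .
\end{equation}
The inequality holds by \eqref{e:top}, because
$f/w^2=(u/m)^{q-2}H/(2\pi H(0))$. This is what we gain by working at the
highest peak. By Lemma~\ref{l:bubble}, locally uniformly on $\R^2$,
\begin{equation}\label{e:resc}
\e w(\e x)=v(x)\to U(x)=(1+|x|^2)^{-1/2},\qquad
F(x)=\frac{H(\e x)}{2\pi H(0)}\,v(x)^q\to\frac{U(x)^3}{2\pi}.
\end{equation}
We also note that
\begin{equation}\label{e:U}
\int_{D_R}\frac{U^3}{2\pi}=1-\frac1{\sqrt{1+R^2}},\qquad
\int_{D_R}\frac{U^3}{2\pi|x|}=\frac R{\sqrt{1+R^2}}\ge1-\frac1{R^2}.
\end{equation}

Thus the bubble accounts for one unit of $\int f$. To detect anything beyond
it, put
\[
N(r)=\int_\Sigma\min\Big\{1,\frac r{|y|}\Big\}f(y)\,d\sigma(y),\qquad0<r\le1 .
\]
This function is continuous and nondecreasing, with $N(0^+)=0$ and
$N(1)=\int_\Sigma f$. Fix $\eta=1/(32C_1^2C_2)$ and define the stopping radius
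\[
\rho=\max\{r\in(0,1]:\ N(r)\le1+\eta\}.
\]

\begin{lem}\label{l:decay}
We have $\rho/\e\to\infty$, and $w(x)\le C/(\e+|x|)$ for $|x|\le\rho/2$.
\end{lem}

\begin{proof}
Fix $R>1$. We have $\e\int_\Sigma G(0,\cdot)f=\e w(0)=1$. By \eqref{e:exp},
\eqref{e:resc} and \eqref{e:U}, the disc $D_{R\e}$ contributes at least
$1-R^{-2}+o(1)$ to this quantity, so its complement contributes at most
$R^{-2}+o(1)$. Using \eqref{e:far}, we find
\[
N(R\e)\le\int_{D_{R\e}}f+CR\e\int_{\Sigma\setminus D_{R\e}}G(0,\cdot)f
\le1+\frac CR+o(1),
\]
with $C$ independent of $R$. Hence, for each large $R$, eventually
$\rho\ge R\e$. This proves the first claim.

Now fix $R$ so that $\int_{D_{R\e}}f\ge1-\eta$ for large $i$. Then
\begin{equation}\label{e:small}
\int_{D_\rho\setminus D_{R\e}}f\le2\eta .
\end{equation}
Let $\omega(x)=\min\{|x|,\rho-|x|\}$ and let $\xi$ maximize $\omega w$ on
$\overline{D_\rho}$. Since $w\le C/\e$ everywhere and $\omega(x)=|x|$ for
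$|x|\le\rho/2$, it suffices to show that $\omega(\xi)w(\xi)\le C$. This is
clear if $|\xi|\le2R\e$.

Otherwise put $s=\omega(\xi)/2$ and $S=D_s(\xi)$, so that
$S\subset D_\rho\setminus D_{R\e}$. On $S$ we have $\omega\ge s$, hence
$w\le2w(\xi)$. By \eqref{e:interp}, \eqref{e:int} and \eqref{e:small},
\[
\int_SG(\xi,\cdot)f\le C_1\big(4C_2w(\xi)^2\cdot2\eta\big)^{1/2}
=\tfrac12w(\xi).
\]
For $y\notin S$ we have $G(\xi,y)\le C/s$. If $|y|\ge2\rho$, then
\eqref{e:far} also gives $G(\xi,y)\le C/|y|\le C\rho/(s|y|)$. Therefore
\[
\int_{\Sigma\setminus S}G(\xi,\cdot)f\le\frac Cs\,N(\rho)\le\frac Cs .
\]
Adding the two estimates gives $w(\xi)\le\frac12w(\xi)+C/s$, as required.
\end{proof}

The last lemma is the Pohozaev inequality. We write $Q=A+2x\cdot\n_xA$.

\begin{lem}\label{l:poho}
There are $\theta\in(0,\frac12]$ and $c>0$, independent of $i$, such that for
$0<r\le1$ and $D=D_{\theta r}$,
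\begin{multline}\label{e:poho}
\frac{3-q}{q+1}\int_Dfw+\int_D\int_{D_r}Q(x,y)f(x)f(y)\,dy\,dx
+c\int_Df\int_{\Sigma\setminus D_r}\frac{f}{|y|}\\
\le\frac2{q+1}\Big(\theta r\int_{\partial D}fw
-\int_D(x\cdot\n\log H)fw\Big).
\end{multline}
\end{lem}

\begin{proof}
We evaluate $I=\int_Df\,(w+2x\cdot\n w)$ in two ways. As $fw$ is a constant
multiple of $Hw^{q+1}$,
\[
\operatorname{div}(fw\,x)=2fw+(q+1)f\,x\cdot\n w+(x\cdot\n\log H)fw .
\]
By the divergence theorem, $I+\frac{3-q}{q+1}\int_Dfw$ equals the right side
of \eqref{e:poho}.

Next let $K=G+2x\cdot\n_xG$. Since $f$ is $C^1$, we may differentiate
\eqref{e:int} as a principal value: for fixed $i$, uniformly in $x\in D$,
\[
w(x)+2x\cdot\n w(x)=\lim_{s\to0}\int_{\Sigma\setminus D_s(x)}K(x,\cdot)f .
\]
(By \eqref{e:exp}, only the term $|x-y|^{-1}$ needs comment. For
$\phi\in C^1_c(\R^2)$ we have $\n(|\cdot|^{-1}*\phi)=|\cdot|^{-1}*\n\phi$.
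Integrating by parts outside $D_s(x)$ leaves the boundary term
$s^{-1}\int_{\partial D_s(x)}(\phi-\phi(x))\,n=O(s)$, where $n$ is the unit
normal.) Thus $I$ is the limit of the integrals of $K(x,y)f(x)f(y)$ over
$\{x\in D,\ y\in\Sigma\setminus D_s(x)\}$.

For $y\in D_r$, \eqref{e:key} and \eqref{e:exp} give
\[
K(x,y)=\frac{|y|^2-|x|^2}{|x-y|^3}+Q(x,y),
\]
and $Q$ is integrable. The first term contributes zero on
$\{x,y\in D,\ |x-y|\ge s\}$, by antisymmetry, and it is nonnegative for
$y\in D_r\setminus D$. For $y\notin D_r$ we have $|x|\le\theta|y|$, so
\eqref{e:far} gives $K(x,y)\ge(c-2C\theta)/|y|$. Fixing $\theta$ small and
renaming $c$, we see that $I$ is at least the sum of the second and third
terms in \eqref{e:poho}.
\end{proof}

\section{Ruling out further bubbles}\label{s:one}

We now apply the Pohozaev inequality at the stopping radius. It will show that
$\rho=1$, so that the highest bubble is the only one, and also that $A_p=0$.

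\begin{proof}[Proof of Proposition~\ref{p:main}]
Take $r=\rho/2$ in Lemma~\ref{l:poho} and put $\ell=r/\e\le1/\e$. By
Lemma~\ref{l:decay} and \eqref{e:resc}, $\ell\to\infty$ and
\begin{equation}\label{e:dom}
v(x)\le C(1+|x|)^{-1},\qquad F(x)\le C(1+|x|)^{-11/4}\qquad
\text{for }|x|\le\ell .
\end{equation}
We rescale each integral by $\e$. Dominated convergence, with \eqref{e:resc}
and \eqref{e:dom}, gives
\[
\int_Df\to1,\qquad\int_{D_r}f\to1,\qquad
\e\int_Dfw\to\int_{\R^2}\frac{U^4}{2\pi}=\frac12,
\]
\[
\int_D\int_{D_r}A(x,y)f(x)f(y)\,dy\,dx\to A_p .
\]
In the same way, because $|x|Fv\le C(1+|x|)^{-11/4}$ and $U$ is even,
\[
\int_D(x\cdot\n\log H)fw=\int_{D_{\theta\ell}}x\cdot(\n\log H)(\e x)\,Fv
\to\n\log H_\infty(p)\cdot\int_{\R^2}x\,\frac{U^4}{2\pi}=0 .
\]
Two terms remain. By \eqref{e:dom}, $\int_{D_\ell}|x-y|^{-1/2}F(y)\,dy\le C$
for all $x$, so \eqref{e:exp} yields
\[
\int_D\int_{D_r}|x\cdot\n_xA|\,f(x)f(y)\,dy\,dx
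\le C\e^{1/2}\int_{D_\ell}|x|F\le C\e^{1/2}\ell^{1/4}\le C\e^{1/4}.
\]
Finally,
\[
\theta r\int_{\partial D}fw\le Cr^2\e^{-3}\ell^{-15/4}
=\frac{C\ell^{-3/4}}r=o(1/\rho).
\]
Since $\rho\le1$, every $o(1)$ is also $o(1/\rho)$. Hence \eqref{e:poho}
becomes
\begin{equation}\label{e:final}
c\,\frac{3-q}{\e}+A_p+c\int_{\Sigma\setminus D_r}\frac f{|y|}\le o(1/\rho).
\end{equation}
By Lemma~\ref{l:mass}, $A_p\ge0$. All three terms on the left are therefore
nonnegative, and each is $o(1/\rho)$. In particular
\[
N(\rho)\le\int_{D_r}f+\rho\int_{\Sigma\setminus D_r}\frac f{|y|}=1+o(1).
\]
But $N(\rho)=1+\eta$ if $\rho<1$. So $\rho=1$ for large $i$, and
\eqref{e:final} now gives
\[
A_p=0,\qquad 3-q=o(\e).
\]
By Lemma~\ref{l:mass}, $(M,g)$ is conformally equivalent to the ball. Since
$\e\le C/m$, we also have $m^{3-q}\to1$, and therefore
\[
E(u)=\int_\Sigma Hu^{q+1}\le Cm^2\e\int_\Sigma f\le Cm^{3-q}N(1)\le C .
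\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:energy}]
We may assume that some solution $u$ exists. Let $\varphi_1>0$ be a first
eigenfunction, $-L_g\varphi_1=\lambda_1\varphi_1$ with $B_g\varphi_1=0$.
Green's formula gives
$\lambda_1\int_M\varphi_1u=\int_\Sigma\varphi_1Hu^q>0$, so $M$ is of positive
type. If the theorem failed, there would be $u_i\in\Sol_{H_i,q_i}$, with data
satisfying \eqref{e:data}, such that
$E(u_i)=\int_\Sigma H_iu_i^{q_i+1}\to\infty$. Then $\max_\Sigma u_i\to\infty$,
and by the Arzel\`a--Ascoli theorem a subsequence is a blow-up sequence. This
contradicts Proposition~\ref{p:main}.
\end{proof}

\section{Compactness and degree of the solutions}\label{s:comp}

For $\Lambda>1$ let
\[
\Omega_\Lambda=\{u\in C^{2,\alpha}(M):\ \|u\|_{C^{2,\alpha}}<\Lambda,\
\min_Mu>1/\Lambda\}.
\]
The map $u\mapsto T(Hu^q)$ is continuous on $\overline{\Omega_\Lambda}$. It is
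compact, since by \eqref{e:reg} its image is bounded in $C^{2,\beta}(M)$ for
$\alpha<\beta<1$. The \emph{total degree} of $\Sol_{H,q}$ is the
Leray--Schauder degree $\deg(u-T(Hu^q),\Omega_\Lambda,0)$, for $\Lambda$ so
large that $\Sol_{H,q}\subset\Omega_\Lambda$.

\begin{proof}[Proof of Theorem~\ref{t:main}]
By Proposition~\ref{p:main} there is no blow-up sequence. By the
Arzel\`a--Ascoli theorem, the solutions with data satisfying \eqref{e:data}
are therefore uniformly bounded on $\Sigma$. Since $u=T(Hu^q)$, the number
$\mu=\max_Mu$ satisfies $\mu\le C$ and also $\mu\le C\mu^q$. As
$q\ge1+\e_0$, the latter gives $\mu\ge c$. By \eqref{e:interp} and
\eqref{e:green},
\[
c\le\mu^2\le C\int_\Sigma Hu^q\le C\min_Mu .
\]
Thus $C^{-1}\le u\le C$. Three applications of \eqref{e:reg} to $u=T(Hu^q)$
bound $u$ in $C^{0,\alpha}$, $C^{1,\alpha}$ and $C^{2,\alpha}$.

These bounds are uniform along the segment from $(H,q)$ to $(1,\frac32)$. By
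homotopy invariance it suffices to compute the degree for $H=1$ and
$q=\frac32$. For $0\le s\le1$ put
\[
T_s\phi=(1-s)T\phi+\frac s{|\Sigma|}\int_\Sigma\phi .
\]
The kernel of $T_s$ lies between $c$ and $C/d(z,y)$, so it satisfies
\eqref{e:interp} uniformly in $s$. Let $u=T_s(u^{3/2})$ with $u>0$, and put
$\mu=\max_Mu$ and $b=\int_\Sigma u^{3/2}$. Then $u\ge cb$ and
$\mu\le C\mu^{3/4}b^{1/2}$, that is,
\[
cb\le u\le Cb^2\quad\text{on }M.
\]
Raising to the power $\frac32$ and integrating over $\Sigma$ gives
$cb^{3/2}\le b\le Cb^3$, so $c\le b\le C$. Hence $c\le u\le C$, and
\eqref{e:reg} bounds $u$ in $C^{2,\alpha}$, uniformly in $s$. For large
$\Lambda$ we may therefore replace $T$ by $T_1$ without changing the degree.

The operator $T_1$ takes values in the constants. By the reduction property,
the degree equals the Brouwer degree of $\lambda\mapsto\lambda-\lambda^{3/2}$
on $(1/\Lambda,\Lambda)$. This function is positive at the left end and
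negative at the right end, so the degree is $-1$. In particular a solution
exists.
\end{proof}

\begin{rem}
The degree is sometimes defined through the map $u-E(u)T(Hu^q)$, which gives
the same number. Indeed, for $0\le s\le1$ the positive zeros of
$u-E(u)^sT(Hu^q)$ are the functions $E(u_0)^{-s/(q-1+2s)}u_0$ with
$u_0\in\Sol_{H,q}$, and they all lie in one $\Omega_\Lambda$.
\end{rem}

\appendix
\section*{Appendix}
\setcounter{section}{1}
\setcounter{equation}{0}
\setcounter{thm}{0}

We first state the two quoted theorems. Let
$\R^3_+=\{(x,t):x\in\R^2,\ t>0\}$. The Liouville theorem is due to Hu
\cite{Hu} for $q<3$ and to Li and Zhu \cite{LZ1} for $q=3$; both cases are
also proved by Ou \cite{Ou}.

\begin{thm}\label{t:liouville}
Let $1<q\le3$, and let $v\in C^2(\overline{\R^3_+})$ be positive and harmonic,
with $-\partial_tv=v^q$ on $\{t=0\}$. Then $q=3$ and
$v=\lambda^{1/2}\big((\lambda+t)^2+|x-a|^2\big)^{-1/2}$ for some $\lambda>0$
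and $a\in\R^2$.
\end{thm}

We use the Positive Mass Theorem of Schoen and Yau \cite{SY} in the boundary
version of Almaraz, Barbosa and de Lima \cite[Theorem 1.1]{ABL}. The symbol
$O_2(|\zeta|^{-\tau})$ denotes a term whose derivatives of order $k=0,1,2$ are
$O(|\zeta|^{-\tau-k})$.

\begin{thm}\label{t:pmt}
Let $(X,\hat g)$ be a connected oriented three-manifold with possibly
disconnected boundary, with $R_{\hat g}=0$ and $h_{\hat g}=0$. Suppose that
the complement of a compact set is diffeomorphic to
$\{\zeta\in\overline{\R^3_+}:|\zeta|>1\}$, and that there
$\hat g_{jk}=\delta_{jk}+O_2(|\zeta|^{-\tau})$ with $\tau>\frac12$. Then
\[
\mathfrak m=\lim_{R\to\infty}\Big(
\int_{|\zeta|=R,\ \zeta_3>0}\sum_{j,k=1}^3
(\partial_k\hat g_{jk}-\partial_j\hat g_{kk})\frac{\zeta_j}R
+\int_{|\zeta|=R,\ \zeta_3=0}\sum_{a=1}^2\hat g_{a3}\frac{\zeta_a}R\Big)
\]
is nonnegative, and it vanishes only if $(X,\hat g)$ is isometric to
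$\overline{\R^3_+}$.
\end{thm}

From now on $(M,g)$ is of positive type and $\Sigma$ is umbilic. We recall
some standard linear theory. The problem $(L_g,B_g)$ is uniquely solvable,
with the usual $H^2$ and Schauder estimates. In particular, for $0<\alpha<1$
and $k=0,1$, the operators
\begin{equation}\label{e:reg}
T:L^\infty(\Sigma)\to C^{0,\alpha}(M),\qquad
T:C^{k,\alpha}(\Sigma)\to C^{k+1,\alpha}(M)
\end{equation}
are bounded. For $y\in\Sigma$, the Green function $G(\cdot,y)$ solves
$L_gG=0$, $B_gG=2\pi\delta_y$. It is smooth and positive off the diagonal and
satisfies \eqref{e:green}. Under a conformal change,
\[
L_{\varphi^4g}(u/\varphi)=\varphi^{-5}L_gu,\qquad
B_{\varphi^4g}(u/\varphi)=\varphi^{-3}B_gu .
\]

Given $p\in\Sigma$, isothermal coordinates provide a smooth $\varphi>0$ on
$\Sigma$ such that $\varphi^4g|_\Sigma$ is flat near $p$. Extend $\varphi$ to
a smooth positive function on $M$ with $B_g\varphi=0$; this only prescribes
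its normal derivative. For $\varphi^4g$ the boundary is minimal and umbilic,
hence totally geodesic. After multiplying $\varphi$ by a large constant, Fermi
coordinates $z=(x,t)$ centred at $p$ are defined for $|z|\le4$, $t\ge0$, and
in them the new metric is
\begin{equation}\label{e:fermi}
dt^2+\big(\delta_{ab}+t^2k_{ab}(x,t)\big)dx^adx^b,\qquad k_{ab}\text{ smooth}.
\end{equation}
We call such a metric \emph{adapted at $p$}. This construction is the only
place where umbilicity is used.

\begin{lem}\label{l:G}
Let $g$ be adapted at $p$. For $y\in\Sigma$ and $z\in M$ with $|y|,|z|\le2$,
we have $G(z,y)=|z-y|^{-1}+A(z,y)$, where $A$ is jointly continuous and
\[
|A(z,y)-A(y,y)|\le C|z-y|^{1/2},\qquad
|\n_z^kA(z,y)|\le C|z-y|^{1/2-k}\quad(k=1,2).
\]
\end{lem}

\begin{proof}
Let $\chi$ be a radial cut-off function, equal to $1$ for $|z|\le3$ and
supported in $\{|z|<4\}$, and put $\Gamma_y(z)=\chi(z)|z-y|^{-1}$. Away from
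$y$ we have $B_g\Gamma_y=0$, and there we set $J_y=L_g\Gamma_y$. By
\eqref{e:fermi}, the coefficients of order two, one and zero of $L_g-\Delta$
are smooth multiples of $t^2$, $t$ and $1$ respectively. As $t\le|z-y|$,
\[
|J_y|\le C|z-y|^{-1},\qquad|\n J_y|\le C|z-y|^{-2}.
\]
Thus $J_y$ is bounded in $L^{5/2}(M)$. It is also jointly continuous for
$z\ne y$, so $y\mapsto J_y$ is continuous into $L^2(M)$.

Let $A(\cdot,y)$ solve $L_gA=-J_y$, $B_gA=0$. It depends continuously on $y$
in $H^2(M)\subset C^{0,1/2}(M)$, which gives the joint continuity and the
first estimate. The derivative estimates follow from the Schauder estimates
for $A(\cdot,y)-A(y,y)$ on the half-annuli $s/2<|z-y|<2s$, rescaled to unit
size. Finally, $\Gamma_y+A(\cdot,y)$ solves the homogeneous problem away from
$y$, and its flux into a small half-ball about $y$ tends to $2\pi$. By Green's
formula it equals $G(\cdot,y)$.
\end{proof}

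The next lemma is the usual consequence of the Positive Mass Theorem, going
back to Schoen and, for boundary points, to Escobar \cite{E1}. We include the
derivation.

\begin{lem}\label{l:mass}
Let $g$ be adapted at $p$ and let $A_p=A(p,p)$. Then $A_p\ge0$, and $A_p=0$
only if $(M,g)$ is conformally equivalent to the Euclidean ball.
\end{lem}

\begin{proof}
Suppose first that $M$ is orientable. On $X=M\setminus\{p\}$ the metric
$\hat g=G(\cdot,p)^4g$ has $R_{\hat g}=0$ and $h_{\hat g}=0$. In the
coordinates $\zeta=z/|z|^2$, \eqref{e:fermi} and Lemma~\ref{l:G} give
\[
\hat g_{jk}=\big(1+4A_p|\zeta|^{-1}\big)\delta_{jk}+O_2(|\zeta|^{-3/2}).
\]
Hence $\mathfrak m=16\pi A_p$, and $A_p\ge0$ by Theorem~\ref{t:pmt}.

If $A_p=0$, there is an isometry $\Phi:(X,\hat g)\to\overline{\R^3_+}$.
Comparing distances shows that $|\Phi(z)|$ is comparable to $|z|^{-1}$ near
$p$. So $\psi=G(\cdot,p)\,(U\circ\Phi)$, with $U$ as in Lemma~\ref{l:bubble},
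lies between two positive constants. It solves $L_g\psi=0$, $B_g\psi=\psi^3$
away from $p$. Since a point has zero capacity, $\psi$ is a bounded weak
solution on $M$, and hence smooth. Now $(X,\psi^4g)$ is isometric to
$(\overline{\R^3_+},U^4\delta)$, which by an inversion is a closed Euclidean
ball with one boundary point removed. The isometry extends to the metric
completions. The extension is smooth at $p$, because its components have
vanishing Hessian for the smooth metric $\psi^4g$.

If $M$ is not orientable, consider its oriented double cover. It is of
positive type, because the first eigenfunction lifts. If $p_1,p_2$ lie over
$p$, then $G(\cdot,p)$ lifts to
$\widetilde G(\cdot,p_1)+\widetilde G(\cdot,p_2)$, where tildes refer to the
cover. Hence $A_p=\widetilde A_{p_1}+\widetilde G(p_1,p_2)>0$.
\end{proof}

\end{document}
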